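\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\Cp}{C_p}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}

\begin{document}

\title{Sobolev spaces and quasicontinuity on quasiopen sets
by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short proof of the theorem of Bj\"orn, Bj\"orn and Latvala
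that the Newtonian space on a quasiopen subset of $\R^n$ consists
exactly of the quasicontinuous functions in the Kilpel\"ainen--Mal\'y
Sobolev space, with equal norms. Truncation at a variable height
reduces the theorem to the classical case of open sets, and no fine
potential theory is needed. The argument also covers $p=1$ and weighted
$\R^n$, and yields the quasicontinuity and fine continuity of Newtonian
functions on quasiopen sets in metric spaces.}

\section{Introduction}

We compare two Sobolev spaces on a quasiopen set $U\subset\R^n$.
The space $\Wp(U)$ of Kilpel\"ainen--Mal\'y~\cite{KiMa} is built from
pieces of ordinary Sobolev functions, while the Newtonian space
$\Np(U)$ is defined using only the curves inside $U$.
Our aim is to give a simple proof of the following result,
which for $1<p<\infty$ is due to
Bj\"orn--Bj\"orn--Latvala~\cite[Theorem~1.1]{BBL}.

\begin{thm}\label{thm-main}
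Assume that $1\le p<\infty$ and that $U\subset\R^n$ is quasiopen.
For a function $u:U\to\eR:=[-\infty,\infty]$, defined at every point,
the following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{it-N} $u\in\Np(U)$\textup{;}
\item\label{it-W} $u$ is quasicontinuous and belongs to $\Wp(U)$.
\end{enumerate}
When they hold, $|\nabla u|$ is the minimal $p$-weak upper gradient
of $u$ in $U$, and $\|u\|_{\Np(U)}=\|u\|_{\Wp(U)}$.
For $p>1$, the same is true in $\R^n$ with a $p$-admissible weight.
\end{thm}

The construction behind the proof works in metric spaces, where it
also gives the second main result of~\cite{BBL}.

\begin{thm}\label{thm-qcont}
Assume that $1\le p<\infty$ and that $X$ is a complete metric space
with a doubling measure supporting a $p$-Poincar\'e inequality.
If $U\subset X$ is quasiopen, then every $u\in\Np(U)$ is
quasicontinuous. If $p>1$, then $u$ is also finely continuous at
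quasievery point of $U$.
\end{thm}

For open sets, both theorems go back to Shanmugalingam~\cite{Sh-rev},
Bj\"orn--Bj\"orn--Shan\-mu\-ga\-lin\-gam~\cite{BBS},
J.~Bj\"orn~\cite{JB} and Korte~\cite{Korte}.
The difficulty lies in passing from open to quasiopen sets, which may
have empty interior.
In~\cite{BBL} this is done by covering $U$, up to zero capacity, with
countably many finely open $p$-strict subsets. The covering comes from
the quasi-Lindel\"of principle, and thus depends on the Cartan, Choquet
and Kellogg properties~\cite{BBL-Cartan} and on Cheeger's
differentiable structure. Lahti~\cite{Lahti} has carried out a similar
programme for $p=1$.
A second proof of the quasicontinuity, for all $p\ge1$, was given by
Bj\"orn--Bj\"orn--Mal\'y~\cite{BBM}. They show that $p$-path open sets
are quasiopen, using a measurability theorem of
J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite{JJRRS}.
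To identify the two spaces, \cite{BBL} moreover uses a restriction
theorem for minimal $p$-weak upper gradients from
Bj\"orn--Bj\"orn~\cite{BBnonopen} and Kilpel\"ainen's uniqueness
theorem~\cite{Kilp}.

We need none of these tools, and quote only the case of open sets.
Directly from the definition of quasiopenness one gets open sets
$\Om_j\supset U$ and a function $w\ge0$, with arbitrarily small energy,
such that $w\ge j$ on $\Om_j\setm U$.
Truncating $u\in\Np(U)$ at the heights $\pm(j-w)_+$ produces a Newtonian
function on the \emph{open} set $\Om_j$, which equals $u$ in
\[
   V_j=\{x\in U:|u(x)|+w(x)<j\}.
\]
These sets form the covering required in the definition of $\Wp(U)$,
and they give the quasicontinuity at the same time. The smallness of $w$
gives the sharp bound for $\nabla u$. The converse implication is proved
one curve at a time.

Several ingredients have earlier relatives.
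Cutting off a quasiopen set by capacitary functions is an old device,
see e.g.\ Dal Maso~\cite{DalMaso}. The closest arguments that we know of
are in~\cite[proof of Proposition~3.3]{BBM} and
Bj\"orn--Bj\"orn--Latvala~\cite[Section~4]{BBL-Dir}, where it is used to
compare capacities and to approximate functions with zero boundary
values. Lemma~\ref{lem-trunc} below is a variant of the sandwich lemma
in Bj\"orn--Bj\"orn~\cite[Lemma~2.37]{BBbook}, and the last assertion of
Lemma~\ref{lem-w} is the observation behind
Shanmugalingam~\cite[Remark~3.5]{Sh-harm}. Our subdivision of curves in
Section~\ref{sect-Sob} follows~\cite{BBL}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{Throughout, $1\le p<\infty$ and $X$ is a metric space with a
measure $\mu$, which is the completion of a Borel measure and is
positive and finite on balls.}

\medskip

General references for this section are~\cite{BBbook} and
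\cite{Sh-rev}. We write $\|\cdot\|_p$ for the norm in $L^p(X)$.
By a \emph{curve} we mean a nonconstant rectifiable curve
$\ga:[0,l_\ga]\to X$, parameterized by arc length.

\begin{deff}
Let $E\subset X$ be measurable. A Borel function $g\ge0$ is an
\emph{upper gradient} of $u:E\to\eR$ in $E$ if
\begin{equation}\label{eq-ug}
   |u(\ga(0))-u(\ga(l_\ga))|\le\int_\ga g\,ds
\end{equation}
for every curve $\ga$ in $E$. Here the left-hand side is read as
$\infty$ unless both values of $u$ are finite.
The \emph{Newtonian space} $\Np(E)$ consists of the everywhere defined
measurable $u:E\to\eR$ for which
\[
   \|u\|_{\Np(E)}^p:=\int_E|u|^p\,d\mu+\inf_g\int_E g^p\,d\mu<\infty,
\]
with $g$ ranging over the upper gradients of $u$ in $E$.
\end{deff}

Applying \eqref{eq-ug} to subcurves shows that $u\circ\ga$ is finite
and continuous whenever $\int_\ga g\,ds<\infty$.
Every nonnegative measurable function has a Borel majorant which equals
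it a.e. We therefore always regard an upper gradient in $E$ as a Borel
function on $X$ vanishing a.e.\ outside $E$.

A statement is true for \emph{$p$-a.e.\ curve} if there is a nonnegative
Borel function $\rho\in L^p(X)$ such that it is true for all $\ga$ with
$\int_\ga\rho\,ds<\infty$. This condition passes to subcurves, and
countably many such statements can be combined by adding small multiples
of the functions $\rho$. If $\mu(N)=0$, then $\ga^{-1}(N)$ is a Lebesgue
null set for $p$-a.e.\ $\ga$, as is seen by taking $\rho=\infty$ on a
Borel null set containing $N$, and $\rho=0$ elsewhere.

If \eqref{eq-ug} holds for $p$-a.e.\ curve in $E$, then $g$ is a
\emph{$p$-weak upper gradient}. This property survives changes of $g$
on null sets, and it implies that $g+\eps\rho$ is an upper gradient for
every $\eps>0$. A $p$-weak upper gradient $g_0\in L^p(E)$ is
\emph{minimal} if $g_0\le g$ a.e.\ for all upper gradients
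(equivalently, all $p$-weak upper gradients) $g\in L^p(E)$. In that case
\begin{equation}\label{eq-norm}
   \|u\|_{\Np(E)}^p=\int_E(|u|^p+g_0^p)\,d\mu.
\end{equation}

The \emph{capacity} $\Cp(A)$ of $A\subset X$ is the infimum of
$\|v\|_{\Np(X)}^p$ over all $v\in\Np(X)$ with $v\ge1$ on $A$.
It is countably subadditive and majorizes the outer measure of $A$.
\emph{Quasieverywhere} (q.e.)\ means outside a set of zero capacity.

\begin{deff}
We call $U\subset X$ \emph{quasiopen} if there are open sets $G$ of
arbitrarily small capacity such that $U\cup G$ is open.
We call $u:U\to\eR$ \emph{quasicontinuous} if there are open sets
$G\subset X$ of arbitrarily small capacity such that $u|_{U\setm G}$ is
finite and continuous.
A \emph{quasicovering} of $U$ is a countable family of quasiopen subsets
of $U$ whose union contains q.e.\ point of $U$.
\end{deff}

Quasiopen sets are measurable, since they differ from $G_\delta$ sets
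by null sets.

We say that $X$ satisfies the \emph{standard assumptions} if it is
complete, $\mu$ is doubling and a $p$-Poincar\'e inequality holds.
The last two conditions mean that for some $C,\lambda\ge1$ and all balls
$B$ with radius $r$, we have $\mu(2B)\le C\mu(B)$ and
\[
   \frac1{\mu(B)}\int_B|f-f_B|\,d\mu
   \le Cr\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
whenever $f$ is integrable, with mean value $f_B$ over $B$ and upper
gradient $g$.
By $\R^n$ we mean either unweighted $\R^n$ or, when $p>1$, $\R^n$ with a
$p$-admissible weight. In the latter case, Sobolev spaces and gradients
on open sets are those of Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.
The standard assumptions hold in both cases.

The two results that we quote concern open sets only.
For the fine topology see~\cite[Section~11.6]{BBbook}. All we need to
know about it is that open sets are finely open.

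\begin{thm}\label{thm-open-qc}
Let $X$ satisfy the standard assumptions, $\Om\subset X$ be open
and $f\in\Np(\Om)$.
\begin{enumerate}
\item\label{it-qc}
\textup{(\cite[Theorem~1.1]{BBS} or \cite[Theorem~5.29]{BBbook})}
The function $f$ is quasicontinuous.
\item\label{it-fc}
\textup{(\cite{JB} or \cite{Korte})}
If $p>1$, then $f$ is finely continuous at q.e.\ point of $\Om$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-open-Sob}
\textup{(\cite[Theorem~4.5]{Sh-rev}, Haj\l asz~\cite[Theorem~7.13]{Haj}
and \cite[Appendix~A]{BBbook})}
Let $\Om\subset\R^n$ be open. Every $f\in\Np(\Om)$ belongs to
$\Wp(\Om)$ and has $|\nabla f|$ as its minimal $p$-weak upper gradient.
Every function in $\Wp(\Om)$ equals a.e.\ a function in $\Np(\Om)$.
\end{thm}

Part~\ref{it-fc} of Theorem~\ref{thm-open-qc} is not used in the proof
of Theorem~\ref{thm-main}.

\section{Small sets and truncations}\label{sect-trunc}

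The two lemmas in this section require no further assumptions on $X$.

\begin{lem}\label{lem-w}
Let $A_j\subset X$ be such that $\Cp(A_j)\to0$, and let $\eps>0$.
After passing to a subsequence, there is a nonnegative $w\in\Np(X)$,
with an upper gradient $h$, such that
\[
   \|h\|_p<\eps\quad\text{and}\quad w\ge j\text{ on }A_j,
   \quad j=1,2,\ldots.
\]
In particular, $p$-a.e.\ curve avoids at least one of the sets $A_j$.
\end{lem}

\begin{proof}
Choose the subsequence so that there are functions $w_j\ge j\chi_{A_j}$,
with upper gradients $h_j$, satisfying
$\|w_j\|_p+\|h_j\|_p<2^{-j}\eps$.
Put $w=\sum_j w_j$, and let $h$ be a Borel majorant of
$w+\sum_j h_j$ which equals it a.e.
Then $\|w\|_p\le\|h\|_p<\eps$.

Let $\int_\ga h\,ds<\infty$. As $w\le h$, the function $w$ is finite at
some point of $\ga$. Summing \eqref{eq-ug} for $w_j$ and $h_j$ on
subcurves, we see that $w$ is finite on all of $\ga$ and that
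\eqref{eq-ug} holds for $w$ and $h$. So $h$ is an upper gradient of $w$.
Moreover, $w$ is bounded on such a curve, which therefore avoids $A_j$
for large $j$.
\end{proof}

\begin{lem}\label{lem-trunc}
Let $U\subset\Om\subset X$ be measurable, and let $u:U\to\eR$ have an
upper gradient $g$ in $U$. Assume that $\psi:\Om\to[0,\infty)$ has an
upper gradient $h$ in $\Om$ and vanishes on $\Om\setm U$.
Then $g+h$ is an upper gradient in $\Om$ of
\[
   f=\begin{cases}
      \max\{-\psi,\min\{u,\psi\}\}&\text{in }U,\\
      0&\text{in }\Om\setm U.
     \end{cases}
\]
\end{lem}

\begin{proof}
Let $\ga$ be a curve in $\Om$ from $x$ to $y$ with
$\int_\ga(g+h)\,ds<\infty$. If $\ga$ stays in $U$, then
\[
   |f(x)-f(y)|\le|u(x)-u(y)|+|\psi(x)-\psi(y)|\le\int_\ga(g+h)\,ds.
\]
Otherwise $\psi$ vanishes at some point of $\ga$. Splitting $\ga$ at
that point and using that $|f|\le\psi$, we get
\[
   |f(x)-f(y)|\le\psi(x)+\psi(y)\le\int_\ga h\,ds.\qedhere
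\]
\end{proof}

\section{Quasicontinuity}\label{sect-qcont}

\emph{In this section, $X$ satisfies the standard assumptions and
$U\subset X$ is quasiopen.}

\medskip

The following proposition is the key to both theorems in the
introduction.

\begin{prop}\label{prop-key}
Let $u\in\Np(U)$ have an upper gradient $g\in L^p(U)$, and let $\eps>0$.
Then $u$ is quasicontinuous. Moreover, there are a Borel function
$h\ge0$ with $\|h\|_p<\eps$, a quasicovering $\{V_j\}_{j=1}^\infty$ of
$U$, open sets $\Om_j\supset U$ and functions $f_j\in\Np(\Om_j)$ such
that $f_j=u$ in $V_j$ and $g+h$ is an upper gradient of $f_j$ in $\Om_j$.
\end{prop}

\begin{proof}
Take open sets $G_j$ such that $\Cp(G_j)\to0$ and $\Om_j:=U\cup G_j$ is
open. Lemma~\ref{lem-w} provides, after passing to a subsequence, a
nonnegative $w\in\Np(X)$ with an upper gradient $h$, such that
$\|h\|_p<\eps$ and
\begin{equation}\label{eq-w}
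   w\ge j\quad\text{on }\Om_j\setm U.
\end{equation}
Thus $\psi_j=(j-w)_+$ vanishes on $\Om_j\setm U$, and it has $h$ as an
upper gradient. Let $f_j$ be the truncation of $u$ by $\psi_j$ given by
Lemma~\ref{lem-trunc}. It has the upper gradient $g+h$ in $\Om_j$, and
$|f_j|=\min\{|u|,\psi_j\}$ in $U$. Hence $f_j\in\Np(\Om_j)$.
This formula for $|f_j|$ and \eqref{eq-w} also show that
\begin{equation}\label{eq-Vj}
   V_j:=\{x\in U:|u(x)|+w(x)<j\}=\{x\in\Om_j:|f_j(x)|+w(x)<j\},
\end{equation}
and clearly $f_j=u$ in $V_j$.

Next consider the uncovered set
\[
   Z=U\setm\bigcup_{j=1}^\infty V_j=\{x\in U:|u(x)|+w(x)=\infty\},
\]
which has measure zero. We claim that $\int_\ga(g+h)\,ds=\infty$ for
every curve $\ga$ in $X$ starting in $Z$.
Indeed, if $\int_\ga h\,ds<\infty$, then $w<j$ on $\ga$ for some $j$,
and so $|u(\ga(0))|=\infty$. An initial subcurve of $\ga$ lies in the
open set $\Om_j$, and hence in $U$ by \eqref{eq-w}. Applying
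\eqref{eq-ug} to this subcurve gives $\int_\ga g\,ds=\infty$, as claimed.
Consequently, the function $z$ which is $\infty$ on $Z$ and $0$ elsewhere
has the upper gradient $g+h$ in $X$, and $z\in\Np(X)$.

Now let $\delta>0$. By Theorem~\ref{thm-open-qc}\,\ref{it-qc} and
countable subadditivity, there is an open set $H$ with $\Cp(H)<\delta$
such that $z|_{X\setm H}$, $w|_{X\setm H}$ and all $f_j|_{\Om_j\setm H}$
are finite and continuous. The finiteness of $z$ means that $Z\subset H$.
By \eqref{eq-Vj}, $V_j\setm H$ is relatively open in $\Om_j\setm H$, and
therefore $V_j\cup H$ is open. The sets $V_j\setm H$ thus form a
relatively open cover of $U\setm H$, and on each of them $u=f_j$ is
finite and continuous. Hence $u|_{U\setm H}$ is finite and continuous.
Since $\delta$ was arbitrary, $u$ is quasicontinuous, each $V_j$ is
quasiopen and $\Cp(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qcont}]
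The quasicontinuity is part of Proposition~\ref{prop-key}.
Let $p>1$ and keep the notation from its proof.
By Theorem~\ref{thm-open-qc}\,\ref{it-fc}, q.e.\ $x\in U$ belongs to
some $V_j$ and is a point of fine continuity for $w$ and $f_j$.
Then \eqref{eq-Vj} shows that $V_j$ is a fine neighbourhood of $x$.
As $u=f_j$ in $V_j$, also $u$ is finely continuous at $x$.
\end{proof}

\begin{remark}
The standard assumptions entered only through
Theorem~\ref{thm-open-qc}. So in any space $X$ as in
Section~\ref{sect-prelim}, quasicontinuity of all Newtonian functions on
open sets implies the same on quasiopen sets.
\end{remark}

\section{Sobolev spaces on quasiopen sets in
\texorpdfstring{$\R^n$}{Rn}}\label{sect-Sob}

\emph{In this section, $X=\R^n$ and $U\subset\R^n$ is quasiopen.}

\medskip

We use the definition of Kilpel\"ainen--Mal\'y~\cite{KiMa} in the form
given in~\cite{BBL}.

\begin{deff}\label{def-Wp}
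Suppose that $u\in L^p(U)$ and that there are a quasicovering $\{V_i\}$
of $U$, open sets $\Om_i\supset V_i$ and functions $f_i\in\Wp(\Om_i)$
with $u=f_i$ a.e.\ in $V_i$. The \emph{fine gradient} of $u$ is then
given by $\nabla u=\nabla f_i$ a.e.\ in $V_i$.
We write $u\in\Wp(U)$ if in addition
\[
   \|u\|_{\Wp(U)}^p:=\int_U(|u|^p+|\nabla u|^p)\,d\mu<\infty.
\]
\end{deff}

Requiring $u=f_i$ everywhere in $V_i$ gives the same space, since $f_i$
may be changed on a null set.
The gradients of two Sobolev functions agree a.e.\ on the set where the
functions agree, see~\cite[Chapter~1]{HKM}. Hence $\nabla u$ is well
defined a.e.\ in $U$ and is independent of the choice of $V_i$, $\Om_i$
and $f_i$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\ref{it-N} $\Rightarrow$ \ref{it-W}
Let $g\in L^p(U)$ be an upper gradient of $u$ and $\eps>0$.
Proposition~\ref{prop-key} shows that $u$ is quasicontinuous and
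provides $h$, $V_j$, $\Om_j$ and $f_j$.
By Theorem~\ref{thm-open-Sob}, $f_j\in\Wp(\Om_j)$ and
$|\nabla f_j|\le g+h$ a.e.\ in $\Om_j$. Thus $|\nabla u|\le g+h$ a.e.\ in
$U$, and $u\in\Wp(U)$. Moreover,
$\|(|\nabla u|-g)_+\|_{L^p(U)}<\eps$. As $\nabla u$ does not depend on
$\eps$, we conclude that
\begin{equation}\label{eq-min}
   |\nabla u|\le g\quad\text{a.e.\ in }U.
\end{equation}

\ref{it-W} $\Rightarrow$ \ref{it-N}
Let $V_i$, $\Om_i$ and $f_i$ be as in Definition~\ref{def-Wp}, and let
$g$ and $g_i$ be Borel representatives of $|\nabla u|$ and
$|\nabla f_i|$. By Theorem~\ref{thm-open-Sob}, we may assume that
$f_i\in\Np(\Om_i)$, with $g_i$ as a $p$-weak upper gradient.
By countable subadditivity, there are open sets $G_j$ with
$\Cp(G_j)\to0$ such that $u|_{U\setm G_j}$ is finite and continuous and
$V_i\cup G_j$ is open for all $i$ and $j$.

For a curve $\ga$ in $U$, write $I_i=\ga^{-1}(V_i)$.
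Then $p$-a.e.\ such curve has the following properties, the first by
Lemma~\ref{lem-w} and the others by Section~\ref{sect-prelim}:
\begin{itemize}
\item[(i)] $\ga$ avoids $G_j\cup(U\setm\bigcup_i V_i)$ for some $j$;
\item[(ii)] $u\circ\ga=f_i\circ\ga$ and $g\circ\ga=g_i\circ\ga$
a.e.\ in $I_i$, for every $i$;
\item[(iii)] for every $i$ and every interval $[a,b]\subset I_i$ with
$a<b$,
\[
   |f_i(\ga(a))-f_i(\ga(b))|\le\int_a^b g_i(\ga(t))\,dt<\infty.
\]
\end{itemize}
Fix such a curve. By (i), $u\circ\ga$ is continuous and the sets
$I_i=\ga^{-1}(V_i\cup G_j)$ form a relatively open cover of $[0,l_\ga]$.
By (iii), $f_i\circ\ga$ is continuous on $I_i$, and so (ii) implies that
$u\circ\ga=f_i\circ\ga$ \emph{everywhere} in $I_i$.
By compactness, there is a partition $0=t_0<\dots<t_m=l_\ga$ such that
each $[t_{k-1},t_k]$ lies in some $I_i$. Using (ii) and (iii) once more,
we obtain
\begin{equation}\label{eq-sum}
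   |u(\ga(0))-u(\ga(l_\ga))|
   \le\sum_{k=1}^m\int_{t_{k-1}}^{t_k}g(\ga(t))\,dt=\int_\ga g\,ds.
\end{equation}
Hence $|\nabla u|\in L^p(U)$ is a $p$-weak upper gradient of $u$ in $U$,
and $u\in\Np(U)$.

Finally, if \ref{it-N} and \ref{it-W} hold, then the $p$-weak upper
gradient $|\nabla u|$ is minimal by \eqref{eq-min}, and the two norms
are equal by \eqref{eq-norm}.
\end{proof}

\begin{remark}
The same argument recovers the further result from~\cite{BBL} that every
$u\in\Wp(U)$ has a representative in $\Np(U)$.
Choose $f_i\in\Np(\Om_i)$ and $G_j$ as above, but without the
requirement on $u|_{U\setm G_j}$. Let $\tilde u(x)=f_i(x)$ for the least
$i$ with $x\in V_i$, and $\tilde u(x)=0$ if there is no such $i$.
Then $\tilde u=u$ a.e. On a curve satisfying (i)--(iii), the continuous
functions $f_i\circ\ga$ and $f_k\circ\ga$ agree a.e., and thus
everywhere, in the relatively open set $I_i\cap I_k$.
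So $\tilde u\circ\ga=f_i\circ\ga$ in $I_i$, and \eqref{eq-sum} holds for
$\tilde u$. Hence $\tilde u\in\Np(U)$.
\end{remark}

\end{document}
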